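\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\bY}{\mathbb Y}
\newcommand{\g}{\mathfrak g}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gq}{\mathfrak q}
\newcommand{\gu}{\mathfrak u}
\newcommand{\gv}{\mathfrak v}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
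\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Symmetry breaking along curved submanifolds]
{Conformal symmetry breaking differential operators along curved submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Symmetry breaking operators, conformally covariant operators,
submanifold invariants, Lie algebra homology, local cohomology}

\subjclass[2020]{Primary 53C18, 22E47; Secondary 17B56, 53A55}

\begin{abstract}
We classify the natural conformally covariant linear differential operators
which map differential forms, or sections of any irreducible tensor bundle, on
a Riemannian manifold of dimension $n\ge3$ to tensor fields on a submanifold.
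The codimension, the order and the conformal weights are arbitrary, and
operators which vanish on the flat model are included. The operators consist of
polynomial families in the weight and of sporadic operators at exceptional
weights. We find the exact number of both and determine their leading terms.
This extends the classification of Fischmann, Juhl and Somberg and of
Kobayashi, Kubo and Pevzner from a hyperplane in $\R^n$ to all submanifolds of
all Riemannian manifolds. The same method counts the local conformal invariants
of submanifolds of every weight and tensor type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Branson's $Q$-curvature and conformally invariant boundary problems lead to
differential operators which turn a tensor field on a Riemannian manifold $X$
into a tensor field on a submanifold $M$, and which depend only on the conformal
class of the metric. For the hyperplane $\R^{n-1}\subset\R^n$ such operators
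intertwine representations of the conformal Lie algebra of $\R^{n-1}$ and are
called symmetry breaking operators. On functions they were found by Juhl
\cite{J1}, see also \cite{KOSS}. On differential forms they were classified by
Fischmann, Juhl and Somberg \cite[Theorem 3]{FJS} and by Kobayashi, Kubo and
Pevzner \cite{KKP}. Up to Hodge star operators, there are two polynomial
families in each order, and some further operators at special weights. Kobayashi
and Speh \cite{KS} studied more general bundles and non-local operators on the
sphere.

The introduction of \cite{FJS} presents this classification as the flat case of
a general problem: to describe \emph{all} conformally covariant differential
operators from forms on a Riemannian manifold to forms on a submanifold. Many
curved operators and invariants have been constructed, for instance in
\cite{J1,GP,JO,GW,CKLTY}, and Blitz \cite{B} has a structure theorem for
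hypersurface invariants of small transverse order. But the flat classification,
even together with curved analogs of its members, does not solve the problem,
because many covariant operators vanish on the flat model. In this paper we
solve it for all codimensions and all weights.

Let $n=\dim X\ge3$ and $m=\dim M$, with $1\le m\le n-1$. Write
$\C^n=\C^m\oplus N$ and $K=O(m)\times O(n-m)$. Irreducible complex
representations $V$ of $O(n)$ and $W$ of $K$ define vector bundles on $X$ and
$M$. A linear differential operator $D(g)$ between them is \emph{natural} if it
commutes with local isometries and is polynomial in the following sense. In any
chart in which $g(0)=1$ and $M$ is the graph of a map $f:\R^m\to\R^{n-m}$ with
$f(0)=0$, $df(0)=0$, the value $D(g)u(0)$ is a universal polynomial in the
Taylor coefficients of $g$, $f$ and $u$. These are the operators built by
contractions from covariant derivatives of $u$, of the curvature and of the
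second fundamental form \cite{GK}. Let $\cD_{\alpha,\beta}(V,W)$ be the space of
natural operators with
\begin{equation}\label{cov}
   D(e^{2\sigma}g)(e^{-\alpha\sigma}u)=e^{-\beta\sigma}D(g)u
   \quad\text{for all }\sigma\in C^\infty(X).
\end{equation}
Here sections are identified through their components in orthonormal frames.
Constant rescalings show that the space is zero unless the \emph{order}
$\ell=\beta-\alpha$ lies in $\N_0$. For operators from $p$-forms to $q$-forms,
the weights of \cite{FJS} are $\mu=\alpha-p$ and $\eta=\beta-q$.

The results are stated in terms of the flat model $\R^m\subset\R^n$. Let
$\g\simeq\so(n+2,\C)$ be the Lie algebra of conformal vector fields, and let
$\g'\simeq\so(m+2,\C)\oplus\so(n-m,\C)$ consist of those tangent to $\R^m$.
Write $\g=\g'\oplus\gq$ as $\g'$-modules. With the Euler field $E$, put
\[
   U_a=2x_aE-|x|^2\partial_a,\qquad
   \gn=\operatorname{span}(U_1,\dots,U_n),\qquad
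   \gu=\operatorname{span}(U_1,\dots,U_m).
\]
Modules are graded by the eigenvalues of $E$, and $A\sh\gamma$ is $A$ with all
degrees raised by $\gamma$. The spaces $V$, $W$ and $N$ have degree $0$. We write
$[A:W]_\beta$ for the multiplicity of $W$ in the part of $A$ of degree $\beta$.

Let $\cX$, $\cM$ and $\cN$ be the spaces of polynomial vector fields on $\R^n$,
trace-free symmetric endomorphism fields on $\R^n$, and normal vector fields
along $\R^m$. Let $\kappa$ be the conformal Killing operator. The infinitesimal
deformations of the flat model form the $\g'$-module
\begin{equation}\label{defC}
   \cC=\operatorname{coker}\big(\cX\to\cM\oplus\cN,\ Z\mapsto(\kappa Z,-Z^\perp)\big).
\end{equation}
The kernel of this map is $\g'$. Hence the graded character of $\cC$ at $A\in K$ is
\[
   \ch\cC=\frac{\ch S^2_0\C^n-t^{-1}\ch\C^n}{\det(1-tA|\C^n)}
   +\frac{t^{-1}\ch N}{\det(1-tA|\C^m)}+\ch\g'.
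\]

We call $(V,\alpha)$ \emph{exceptional} if $V^0\sh\alpha$ occurs in
$H_e(\gn,\F^0)$ for an $SO(n)$-irreducible constituent $V^0$ of $V$, some $e$ and
some irreducible finite-dimensional $\g$-module $\F^0$. If $V=V^0$, let $\F$ be
the extension of $\F^0$ to $O(n)$ for which $H_e(\gn,\F)=V\sh\alpha$. Otherwise
let $\F$ be induced from $\F^0$, from $SO(n)$ to $O(n)$. The pair $(e,\F)$ is
determined by $(V,\alpha)$. By Kostant's theorem, the exceptional cases for
$V=\Lambda^p\C^n$ are the following, where $j=1,2,\dots$:
\[
\begin{array}{c|cccc}
   \alpha & p & n-p & -j & n+j\\ \hline
   e & p & n-p & 0 & n\\
   \F & \C & \det & (j,1^p) & (j,1^p)\otimes\det
\end{array}
\]
Here $(j,1^p)$ is a Young diagram for $O(n+2)$, and $\F=\C\oplus\det$ if
$\alpha=p=n/2$.

The first theorem describes the families.

\begin{thm}\label{T1}
Let $\ell\in\N_0$ and
\[
   a_\ell=\big[V\otimes S(N\sh1)\otimes S(\cC):W\big]_\ell .
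\]
There are $a_\ell$ families $D_i(\alpha)\in\cD_{\alpha,\alpha+\ell}(V,W)$ which
are polynomial in $\alpha$ and linearly independent for every $\alpha\in\C$. If
$(V,\alpha)$ is not exceptional, they form a basis of
$\cD_{\alpha,\alpha+\ell}(V,W)$.
\end{thm}

Borrowing a word from \cite{KS}, we call the remaining operators sporadic. In
order to count them, we introduce the finite-dimensional $\g'$-modules
\[
   \bS^r=\bigoplus_{2a+b=r}S^a\g\otimes\Lambda^b\gq
\]
and a graded $K$-module $\cE(\F)$. Put $Q=U_1^2+\dots+U_m^2$ and $s=m/2+1$.
There are four cases.
\begin{itemize}
\item[(a)] If $m$ is odd and $m\le n-2$, then $\cE(\F)=0$.
\item[(b)] If $m=n-1$ is odd, then
$\cE(\F)=N\sh m\otimes\ker(\g\otimes\F\to\F)^{\gu}$.
\item[(c)] If $m\ge4$ is even, then
\[
   \cE(\F)=N\sh{m+1}\otimes\ker(Q^s|\F)\ \oplus
   \bigoplus_{\substack{0\le j<s,\ l\ge0\\ j+l\ge2}}
   N^{(l)}\sh m\otimes(\bY_{2j+l,l}\otimes\F)^{\gu}.
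\]
Here $\bY_{a,b}$ is the $O(m+2)$-module with Young diagram $(a,b)$, and $N^{(l)}$
is $S^2N$ for odd $l$ and $\Lambda^2N$ for even $l$.
\item[(d)] If $m=2$, then
\[
   \cE(\F)=N\sh3\otimes\ker(Q^2|\F)\ \oplus\
   \bigoplus_\pm\C U_\mp\otimes(A_\pm/U_\pm A_\pm)^{U_\mp}.
\]
Here $U_\pm=U_1\pm iU_2$ and $A_\pm=\bigoplus_{k\ge2}S^k\cB_\pm\otimes\F$. With
$z=x_1+ix_2$, the submodules $\cB_+$ and $\cB_-$ of $\cC$ are the images of the
kernels of $\partial_{\bar z}^2$ and $\partial_z^2$ on $\cN$.
\end{itemize}

\begin{thm}\label{T2}
Let $(V,\alpha)$ be exceptional with data $(e,\F)$, and let $\beta=\alpha+\ell$.
Then
\[
   \dim\cD_{\alpha,\beta}(V,W)=a_\ell
   +\sum_{r\ge0}\big[H_{e+r+1}(\gu,\bS^r\otimes\F):W\big]_\beta
   +\delta_{e,0}\,[\cE(\F):W]_\beta .
\]
\end{thm}

The sum stops at $r=m-e-1$, and Kostant's theorem evaluates its terms. For forms
and hypersurfaces, the summand $S^0\cC$ in $a_\ell$ and the term $r=0$ account
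for the four types of operators in \cite{FJS} (Example \ref{ex-flat}).

The next result parametrizes the operators. Let
$\Gamma=\C[x]\otimes V\sh\alpha$ be the module of polynomial sections. A
\emph{flat operator of curvature degree} $k$ is a degree-preserving $K$-map
\[
   S^k\cC\otimes\Gamma\to W\sh\beta
\]
which vanishes on the image of $\gu$. It is the value at the origin of a
$\g'$-equivariant differential operator in one section and $k$ deformations. If
a covariant operator is expanded about the flat model, its first non-zero term
is a flat operator. We call it the \emph{leading term}.

\begin{thm}\label{T3}
Every non-zero flat operator of curvature degree $k\ge1$ is the leading term of
an element of $\cD_{\alpha,\beta}(V,W)$. The same holds for $k=0$, except in case
{\rm(b)} for exceptional $(V,\alpha)$ with $e=0$. There the flat operator is a
leading term if and only if it annihilates $x_n|x|^{n-2}u$ for all $u$ in
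$(\g\F)^{\gu}\subset\F\subset\Gamma$.
\end{thm}

Thus a basis of $\cD_{\alpha,\beta}(V,W)$ is obtained by lifting a basis of the
admissible flat operators. The case $k=0$ is the question of curved analogs. We
need it for the count, but the classification rests on the case $k\ge1$.

Finally, we may omit the section $u$ from the definitions. This gives the local
conformal invariants of submanifolds of type $W$ and weight $\beta$.

\begin{thm}\label{T4}
The space of local conformal invariants of type $W$ and weight $\beta$ has dimension
\[
   \sum_{i\ge0}(-1)^i[\Lambda^i\gu\otimes S(\cC):W]_\beta
   +\sum_{r\ge0,\,i\ge1}(-1)^{i-1}[H_{r+i}(\gu,\bS^r):W]_\beta
   +[\cE(\C):W]_\beta .
\]
\end{thm}

All four theorems hold for oriented $X$ and $M$, with the same proofs, if $K$ is
replaced by its identity component. That version includes the operators which
involve Hodge stars. We do not give closed formulas for the curvature terms of
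the operators. Nor do we treat $n=2$, where the conformal algebra is
infinite-dimensional.

Several ideas are taken from earlier work. The passage to jets and their
linearization is the method of parabolic invariant theory \cite{F,BEG}, and the
tensoring with finite-dimensional modules is the translation principle
\cite{ER}. A cohomological approach to counting intrinsic conformal invariants
was proposed in \cite{JKK}. Counting formulas which consist of an Euler
characteristic and a correction appear for flat space in \cite{HLMM}. The two
main steps here are the computation of all higher $\gu$-homology of
$S(\cC)\otimes\Gamma$ by local cohomology, and the proof that, with one
exception, these homology classes survive the passage to curved geometry.

The paper is organized as follows. Section \ref{prelim} reduces the problem to
Lie algebra homology and provides the algebraic tools. Section \ref{flat}
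computes the homology of the flat modules. Section \ref{curved} treats the
curved case, proves the theorems and gives examples.

\section{Preliminaries}\label{prelim}

In this section, we fix notation and turn the classification into an algebraic
problem. Our modules have finite-dimensional graded pieces and degrees bounded
below, apart from local cohomology modules.

\subsection{Polynomial sections and Kostant's theorem}\label{kostant}

Write $\g=\g_{-1}\oplus\g_0\oplus\gn$. For a finite-dimensional semisimple
$\g_0$-module $A$, let $\Gamma(A)=\C[x]\otimes A$. A vector field $Z$ acts by
\begin{equation}\label{lie}
   \cL_Zu=\partial_Zu+\rho(\partial Z)u,
\end{equation}
where $\rho$ is the action of the $\mathfrak{co}(n)$-component of the Jacobian.
For $Z\in\g$ this is a representation, dual to a generalized Verma module. It
has finite length, and so it is finitely generated over $S(\gn)$. It has an
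infinitesimal character if $A$ is irreducible. The polynomial $p$-forms are
$\Omega^p=\Gamma(\Lambda^p\gn)$.

We use Kostant's theorem \cite{K} in the following form. Let $\F$ be an
irreducible finite-dimensional $\g$-module.
\begin{itemize}
\item[(K1)] $H_p(\gn,\F)$ is the sum of the irreducible $\g_0$-constituents $A$
of $\Lambda^p\gn\otimes\F$ for which $\Gamma(A)$ has the infinitesimal character
of $\F$. Each irreducible $A$ with this property occurs once, for exactly one $p$.
\item[(K2)] $H_p(\gn,\F)$ is irreducible for $p\ne n/2$. For $p=n/2$ it has one
constituent in each of $\Lambda^p_\pm\gn\otimes\F$, and neither extends to $O(n)$.
\end{itemize}
The same holds for $\so(m+2,\C)$ and $\gu$. In particular, homology groups of
finite-dimensional modules in different homological degrees have no common
constituent.

Let $\pr_\F$ be the projection onto the generalized infinitesimal character of
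$\F$. The module $\Omega^p\otimes\F$ has a filtration with quotients $\Gamma(A)$,
where $A$ runs through the constituents of $\Lambda^p\gn\otimes\F$. Hence
\begin{equation}\label{transl}
   \pr_\F(\Omega^p\otimes\F)=\Gamma(H_p(\gn,\F)).
\end{equation}
For $p=n/2$, each of $\Omega^p_\pm$ yields one of the two summands. For $p=0$ we
have $\F\subset\Gamma(H_0(\gn,\F))$, and the projection is multiplication. We
also have $\cX=\Gamma(H_0(\gn,\g))$ and $\cM=\Gamma(H_1(\gn,\g))$. The projection
$\Omega^1\otimes\g\to\cM$ is the trace-free symmetric product $\odot$, normalized
by $\kappa(wZ)=dw\odot Z$ for $Z\in\g$. Therefore
\begin{equation}\label{defW}
   \cW:=\cM/\kappa\cX=\pr_\g\big((\Omega^1/d\Omega^0)\otimes\g\big).
\end{equation}
Write $x'=(x_1,\dots,x_m)$ and $\bP=\operatorname{span}(1,x_1,\dots,x_m,|x'|^2)$.
The map $Z\mapsto Z^\perp$ identifies $\gq$ with $\bP\otimes N\subset\cN$. With
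$\cB=\cN/\gq$, we obtain an exact sequence
\begin{equation}\label{BCW}
   0\to\cB\to\cC\to\cW\to0 .
\end{equation}

\subsection{Reduction to jets}\label{jets}

Put $\cG_k=S^k\cC\otimes\Gamma$. On $\cX$, $\cM$ and $\cN$, a subscript $+$
denotes the part of positive degree.

\begin{prop}\label{reduction}
There is a graded $(\gu,K)$-module $\cJ$ with a filtration
$\cJ_0\subset\cJ_1\subset\cdots$, finite in each degree, such that
$\cJ_k/\cJ_{k-1}=\cG_k$ and
\[
   \cD_{\alpha,\beta}(V,W)=\operatorname{Hom}_{K,E}\big(H_0(\gu,\cJ),W\sh\beta\big).
\]
The leading term of an operator is its first non-zero restriction to some $\cJ_k$.
\end{prop}

\begin{proof}
In a chart as in Section \ref{intro}, the conformal class has a unique
representative $e^h$ with $h$ symmetric and trace-free, and $h(0)=0$. We write
$u$ in the orthonormal frame $e^{-h/2}$. The Taylor series $(h,f,u)$ then lies in
the completion of $\cM_+\oplus\cN_+\oplus\Gamma$. Diffeomorphisms which fix $0$
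and have differential in $\R_+\times K$ act on these triples, by pull-back and
subsequent rescaling. By naturality and \eqref{cov}, a covariant operator gives an
equivariant $W\sh\beta$-valued polynomial in $(h,f,u)$ which is linear in $u$.
Conversely, such a polynomial defines an operator which is independent of the
chart, natural and covariant. Equivariance means equivariance under $K$ and $E$,
and invariance under the Lie algebra $\cX_+$.

Let $\gv\subset\cX_+$ consist of the fields for which $d(\operatorname{div}Z)(0)$
vanishes on $\C^m$. It contains all fields of degree at least $2$, so it is an
ideal. Since $\operatorname{div}U_a=2nx_a$, we have $\cX_+=\gu\ltimes\gv$. Let
$\cJ$ be the graded dual of the space of $\gv$-invariant scalar polynomials which
are linear in $u$. Let $\cJ_k$ be the annihilator of those which vanish to order
$k+1$ at $(h,f)=0$. The formula for $\cD_{\alpha,\beta}(V,W)$ follows.

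The derivative of the action at $(h,f)=0$ is the map in \eqref{defC}. This map is
onto in degrees $-1$ and $0$, and its kernel on $\cX_+$ is $\gu$. So it embeds
$\gv$ in $\cM_+\oplus\cN_+$ with cokernel $\cC$. Choose a graded complement
$\Sigma\simeq\cC$. Then
\[
   (Z,\xi,u)\mapsto\exp(Z)^*(\xi,u),\qquad Z\in\gv,\ \xi\in\Sigma,
\]
is a graded polynomial map with invertible linear part. Since $Z$ and $\xi$ have
positive degrees, it can be inverted recursively. Hence the invariant polynomials
are identified with arbitrary polynomials in $(\xi,u)$ which are linear in $u$,
and the order of vanishing is preserved. This proves $\cJ_k/\cJ_{k-1}=\cG_k$.
Finally, $\gu$ fixes $(h,f)=0$, so it acts on $\cG_k$ through its linearization.
\end{proof}

The filtration of $\cJ$ is not known to split. The following substitutes will
suffice.

\begin{lem}\label{test}
\begin{itemize}
\item[(1)] The map $S^k\cM_+\otimes\Gamma\to\cG_k$ lifts to a $\gu$-map $\Phi$
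into $\cJ_k$. If $Z\in\gv$ is tangent to $\R^m$, then
$\Phi(\kappa Z\otimes u)=-\cL_Zu\in\Gamma=\cJ_0$.
\item[(2)] For $k\le2$, the map $S^k\cB\otimes\Gamma\to\cG_k$ lifts to a
$\gu$-map into $\cJ_k$.
\item[(3)] Let $m=2$, and let $\F\subset\Gamma$ be a submodule. There are
filtered $\gu$-modules $\cJ^\pm$, with compatible actions of $E$ and $SO(2)$ and
with quotients $S^k\cB_\pm\otimes\F$, and filtered $\gu$-maps $\cJ^\pm\to\cJ$
which induce the inclusions of these quotients in $\cG_k$.
\end{itemize}
\end{lem}

\begin{proof}
The fields $U_a$ are conformal for the flat metric. So they act linearly on $h$
and on $u$, and the actions on $h$, $f$ and $u$ are independent of each other.
On $f$ they act by the vector fields
\begin{equation}\label{cubic}
   f\mapsto 2x_a(E-1)f-|x'|^2\partial_af-|f|^2\partial_af .
\end{equation}
We restrict invariant polynomials to $\gu$-stable subsets and dualize.

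(1) Use the subset $f=0$. The identity expresses invariance under $Z$ at $h=0$.

(2) Use the subset $h=0$, $\Delta f(0)=0$. It is a linear space isomorphic to
$\cB$. The cubic term in \eqref{cubic} acts trivially on functions modulo those
of order three.

(3) In the subset of (2), let $\zeta=\partial_{\bar z}+\psi\partial_z$ be a null
field of the metric induced on the graph. Here $\psi$ is a power series in $df$
of order at least two. We impose that the second fundamental form vanishes on
$(\zeta,\zeta)$. This condition is conformally invariant, and reads
\[
   f_{\bar z\bar z}=-2\psi f_{z\bar z}-\psi^2f_{zz}.
\]
It determines the coefficients of $z^a\bar z^b$ with $b\ge2$ recursively, as
polynomials of order at least three in the other coefficients. So the complex
solutions form a $\gu$-stable graph over their tangent space $\cB_+$. Taking
$u\in\F$ gives $\cJ^+$. Interchanging $z$ and $\bar z$ gives $\cJ^-$.
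\end{proof}

\subsection{Equivalences and local cohomology}\label{local}

From now on, $H_i$ and $H^j$ refer to $\gu$ unless another algebra is named. Thus
$H_i=\Lambda^m\gu\otimes H^{m-i}$.

A cocycle of degree zero in $C^j(\gu,\operatorname{Hom}(A,B))$ defines a morphism
$A[-j]\to B$ in the derived category, which acts on cohomology by cup product.
Our cocycles will be $K$-invariant, so the induced maps will be $K$-equivariant.
We consider morphisms between finite sums of shifted modules $A[-j]$ with
$j\ge0$. Such a morphism is an \emph{$r$-equivalence} if its cone has $H^j=0$ for
$j<r$. Equivalently, it is bijective on $H^j$ for $j<r$ and injective on $H^r$. An
$m$-equivalence is bijective on $H_i$ for all $i\ge1$.

\begin{lem}\label{tensor}
If $c$ is an $r$-equivalence, then $c\otimes A[-j]$ is an $(r+j)$-equivalence and
$S^kc$ is an $r$-equivalence.
\end{lem}

\begin{proof}
Filter $A$ by degree. Then $\gu$ acts trivially on the quotients, and the induced
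filtration of the cochains is finite in each degree. This gives the first claim.
It follows that $c^{\otimes k}$ is a composition of $r$-equivalences. Now take
invariants of the symmetric group, with the usual sign rule.
\end{proof}

Let $R^j$ be the derived functors of the functor which assigns to an
$S(\gn)$-module the vectors killed by a power of $\gn$. This is local cohomology
at the origin. We recall that
\[
   R^j(\cF\otimes\F)=R^j(\cF)\otimes\F,\qquad
   H^a(\gn,R^b\cF)\Longrightarrow H^{a+b}(\gn,\cF),
\]
where $\F$ is a finite-dimensional $\g$-module. By local duality
\cite[Section 3.6]{BH}, if $\cF$ is finitely generated, then $R^j\cF$ is, up to a
shift, the graded dual of $\operatorname{Ext}^{n-j}_{S(\gn)}(\cF,S(\gn))$.

If $\cF$ is a $\g$-module, then $R^0\cF$ is a submodule. Injective $\g$-modules
are injective over $S(\gn)$, because $U(\g)$ is free over $S(\gn)$. Hence
$R^j\cF$ is a $\g$-module, and central elements which kill $\cF$ also kill it.

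\begin{lem}\label{transfer}
Let $\cF$ be a subquotient of a module $\Gamma(A)$.
\begin{itemize}
\item[(1)] $R^j\cF$ is finite-dimensional for $j\le n-2$.
\item[(2)] Let $c:\bigoplus_j\bE_j[-j]\to\cF$ be a morphism over $\gn$, with
finite-dimensional modules $\bE_j$. Suppose that the induced maps
$\bE_j\to R^j\cF$ are bijective for $j\le n-2$ and injective for $j=n-1$. Then
$c$ restricts to an $m$-equivalence over $\gu$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The support of $\operatorname{Ext}^{n-j}$ has codimension at least $2$ and is
stable under $\C^\times\times SO(n,\C)$. The non-zero orbits have codimension $0$
and $1$. So the support is contained in the origin.

(2) We first show that $H_i(\cF)$ is finite-dimensional for $i\ge1$. Fix $j>m$.
For $a\le m$ there is a rotation $M_a\in\g_0$ with $[M_a,U_b]=\delta_{ab}U_j$ for
all $b\le m$. On $\cF[U_j^{-1}]$, the operators $T_a=U_j^{-1}M_a$ satisfy
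$[T_a,U_b]=\delta_{ab}$. If $U_1v=0$, then $U_1^rT_1^rv=\pm r!\,v$. For $v\ne0$
the kernels of the powers of $U_1$ would increase strictly, which is impossible
in a Noetherian module. So $U_1$ is injective. Passing to its cokernel and
repeating the argument, we find that the Koszul complex of $U_1,\dots,U_m$ on
$\cF[U_j^{-1}]$ has no higher homology. Hence the finitely generated module
$H_i(\cF)$ is killed by a power of each of $U_1,\dots,U_n$, as required.

Let $C$ be the cone of $c$. By assumption $R^jC=0$ for $j\le n-2$, and therefore
$H^j(\gn,C)=0$ for $j\le n-2$. Suppose that $j<m$ is minimal with
$H^j(\gu,C)\ne0$. This space is finite-dimensional, so it has non-zero invariants
under $\gn/\gu$. By the Hochschild--Serre spectral sequence these invariants are
$H^j(\gn,C)$. Since $j\le n-2$, this is a contradiction.
\end{proof}

\section{Homology of the flat modules}\label{flat}

In this section, we compute $H_i(\cG_k)$ for $i\ge1$. The idea is to replace
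each tensor factor by an equivalent finite-dimensional one.

\subsection{Differential forms}\label{forms}

Let $\theta_1,\dots,\theta_n$ be the generators of $\Lambda\gn^*$ dual to the
$U_a$. In the coordinates $y=x/|x|^2$ we have $U_a=-\partial/\partial y_a$. So the
differential of $C^*(\gn,\Omega^p)$ is
$\delta=-\sum\theta_a\partial/\partial y_a$. The cochain
\[
   \varphi=\sum\theta_ax_a=-\delta\log|y|
\]
is closed, and so are $(d\varphi)^p$ and $\varphi(d\varphi)^p$. For even $n$ and
$0\le p<n/2$, the volume form $\epsilon$ gives the polynomial cochains
\[
   \omega_p=|y|^{-n}\epsilon(y,\theta^{n-1-p},dy^p)
   =|x|^{n-2-2p}\epsilon(x,\theta^{n-1-p},dx^p)\in C^{n-1-p}(\gn,\Omega^p).
\]
They transform under $O(n)$ by the determinant.

\begin{lem}\label{cocycles}
The space $\bigoplus_{j\le n-2}H^j(\gn,\cF)^{\g_0}$ has the following basis, from
which cocycles of cohomological degree greater than $n-2$ are to be omitted.
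\begin{itemize}
\item[(1)] For $\cF=\Omega^p$ with $p\ne n/2$: the cocycles $(d\varphi)^p$ and
$\varphi(d\varphi)^p$. For $\cF=\Omega^{n/2}_\pm$: their projections.
\item[(2)] For $\cF=\Omega^1/d\Omega^0$: the cocycle $\varphi\,d\varphi$ and, if
$n$ is even, $\omega_1$.
\end{itemize}
For even $n$, the cochain $\omega_0$ defines a non-zero class in
$H^{n-1}(\gn,\Omega^0)$. After rescaling $\omega_1$ we have
$\delta\omega_1=d\omega_0$.
\end{lem}

\begin{proof}
We determine the $\g_0$-invariant cochains in $C^j(\gn,\Omega^p)$. Their
coefficients are homogeneous polynomials of degree $j-p$. By Weyl's theorem, the
$O(n)$-invariant ones are generated by scalar products of $x$, $dx$ and $\theta$.
The non-zero products of degree $0$ are $\varphi$ and $d\varphi$, and the others
have degree $2$. This leaves $(d\varphi)^p$ and $\varphi(d\varphi)^p$.

Now consider cochains which transform by the determinant. Since $-1\in O(n)$ acts
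trivially in degree zero, $n$ is even. Such a cochain is determined by its value
at $x=(0,\dots,0,1)$. This value lies in the $\det$-isotypic part of
$\Lambda^j\C^n\otimes\Lambda^p\C^n$ under $O(n-1)$. So $j+p$ is $n-1$, $n$ or
$n+1$, and the respective spaces have dimension at most $1$, $2$, $1$. Since
$j\ge p$, we have $p\le n/2$.

For $p=n/2$ these cochains are the Hodge duals of the $O(n)$-invariant ones. For
$1\le p<n/2$ we have
\[
   \delta\omega_p=n\varphi\,\omega_p-|y|^{-n}\epsilon(\theta^{n-p},dy^p),\qquad
   \delta(\varphi\,\omega_p)=|y|^{-n}\varphi\,\epsilon(\theta^{n-p},dy^p)\ne0 .
\]
As $\delta(\varphi\,\omega_p)=-\varphi\,\delta\omega_p$, both differentials of
the three-term complex are non-zero. Hence it is exact. For $p=0$ there are no
such cochains with $j\le n-2$. The cochain $\omega_0$ is closed, because
$y/|y|^n$ is divergence-free, and so it gives a non-zero class. By exactness for
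$p=1$, the non-zero cocycle $d\omega_0$ is a multiple of $\delta\omega_1$.

For (2), divide the invariant cochains of $\Omega^1$ by the images of those of
$\Omega^0$. In cohomological degrees at most $n-2$ this removes only $d\varphi$,
and $\omega_1$ becomes closed.
\end{proof}

\subsection{Tensor bundles and deformations of the metric}\label{bundles}

In parts (2) and (3) of the next result, summands shifted by more than $n-2$ are
to be omitted. Such a summand, and any tensor product containing it, has $H_i=0$
for $i\ge1$. So the omission does not affect the later formulas.

\begin{prop}\label{models}
\begin{itemize}
\item[(1)] If $(V,\alpha)$ is not exceptional, then $0\to\Gamma$ is an
$m$-equivalence.
\item[(2)] If $(V,\alpha)$ is exceptional, there is an $m$-equivalence
$\F[-e]\oplus\F[-e-1]\to\Gamma$. For $e=0$ its first component is the inclusion.
\item[(3)] For odd $n$, the cocycle $c_2(Z)=\varphi\,d\varphi\odot Z$ gives an
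$m$-equivalence $\g[-2]\to\cW$. For even $n$, the cocycles $c_2$ and
$c_3(Z)=\omega_1\odot Z$ give an $m$-equivalence
$\g[-2]\oplus(\g\otimes\det)[2-n]\to\cW$.
\item[(4)] In case {\rm(b)} with $e=0$, the map $\F^{\gu}\to H_0(\Gamma)$,
$u\mapsto[x_n|x|^{n-2}u]$, is injective.
\end{itemize}
\end{prop}

\begin{proof}
(1) By (K1), no summand of $\Gamma$ has the infinitesimal character of a
finite-dimensional module. So $R^j\Gamma=0$ for $j\le n-2$ by Lemma
\ref{transfer}(1), and Lemma \ref{transfer}(2) applies.

(2), (3) Let $\cF$ be one of the modules in Lemma \ref{cocycles}. It has the
infinitesimal character of the trivial module. Hence $\g$ acts trivially on
$R^b\cF$ for $b\le n-2$, and $E$ acts on $H^a(\gn,R^b\cF)$ by $-a$. The spectral
sequence now shows that the edge map
\begin{equation}\label{edge}
   H^b(\gn,\cF)^{\g_0}\to R^b\cF
\end{equation}
is bijective for $b\le n-2$ and injective for $b=n-1$. So the listed cocycles
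define a morphism from a sum of shifted trivial modules to $\cF$ which is
bijective on $R^b$ for $b\le n-2$.

Tensor this morphism with $\F^0$ in case (2), and with $\g$ in case (3). In the
range $b\le n-2$, the local cohomology of the tensor product is a multiple of
$\F^0$, respectively $\g$. So it is unchanged by the projection \eqref{transl},
respectively \eqref{defW}. If $V\ne V^0$, we induce from $SO(n)$ to $O(n)$. Now
apply Lemma \ref{transfer}(2).

(4) By \eqref{edge}, $\omega_0$ has non-zero image in
$R^{n-1}\Omega^0=R^{n-1}(d\Omega^0)$. Since $\delta\omega_1=d\omega_0$, this
element lies in the image of the trivial module $R^{n-2}(\Omega^1/d\Omega^0)$
under the connecting map. So it is $\g$-invariant. Therefore $u\mapsto\omega_0u$
embeds $\F\otimes\det$ in $R^{n-1}\Gamma$. By Lemma \ref{transfer}(2), the
morphism of (2) remains an $m$-equivalence if we add the summand
$(\F\otimes\det)[-m]$. It is thus injective on $H^m$. Finally, $\omega_0$
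restricts on $\gu$ to a non-zero multiple of
$x_n|x|^{n-2}\theta_1\cdots\theta_m$.
\end{proof}

\subsection{Deformations of the submanifold}\label{normal}

Let $M(\gamma)\simeq S(\gu)$ be the generalized Verma module of $\so(m+2,\C)$
generated by a scalar vector of degree $\gamma$. Put $\cH=M(-1)$ for odd $m$, and
$\cH=M(-1)/Q^sM(-1)$ for even $m$. The module $\bP$ is a quotient of $\cH$. Let
$L$ be the kernel of $\cH\to\bP$. We identify $L$ with the complex $[\cH\to\bP]$
in degrees $0$ and $1$, which contains the subcomplex $\bP[-1]$.

\begin{lem}\label{modelB}
There is an embedding $L\otimes N\to\cB$ which is an $m$-equivalence. Up to a
non-zero factor, the composition $\gq[-1]\to L\otimes N\to\cB$ is given by the
cocycle $c_1(Z)=\varphi Z^\perp$. It is an $m$-equivalence for odd $m$, and an
$(m-1)$-equivalence for even $m$.
\end{lem}

\begin{proof}
Let $\pi_\gamma:M(\gamma)\to\C[x']\sh\gamma$ be the homomorphism with
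$\pi_\gamma(1)=1$. Inversion turns the vector $1$ into $|y'|^{-2\gamma}$ and $U_a$
into $-\partial/\partial y_a$. For a harmonic polynomial $Y$ of degree $l$ we thus
obtain
\begin{equation}\label{pi}
   \pi_\gamma\big(Q^jY(U)\big)
   =2^{2j+l}(\gamma)_{j+l}\,(\gamma+1-\tfrac m2)_j\,|x'|^{2j}Y(x').
\end{equation}
So $\pi=\pi_{-1}$ has image $\bP$. Differentiating the intertwining relation in
$\gamma$ shows that $\dot\pi$ induces a homomorphism $\ker\pi\to\C[x']/\bP$. By
\eqref{pi} it is bijective for odd $m$. For even $m$ it has kernel $Q^sM(-1)$ and
image $\ker(\Delta^s)/\bP$. In that case the intertwining operator $\Delta^s$
identifies the cokernel with $\C[x']\sh{m+1}$, which is free over $S(\gu)$ by
\eqref{pi}. This proves the first claim.

The second follows from the identity
$\dot\pi(U_aP)=U_a\dot\pi(P)+2x_a\pi(P)$. For the last, the cone of $\bP[-1]\to L$
is $\cH$. This module is free for odd $m$, and has a free resolution of length
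one for even $m$.
\end{proof}

By Lemma \ref{tensor}, for even $m$ the map
\begin{equation}\label{std-B}
   H_{i+k}(\Lambda^k\gq\otimes\F)\to H_i(S^k\cB\otimes\F)
\end{equation}
is bijective for $i\ge2$ and injective for $i=1$. We now find its cokernel. The
modules $\bY_{2j+l,l}$ which appear are familiar from the higher symmetries of
powers of the Laplacian \cite{E,GS}, but we do not use those results.

\begin{prop}\label{even}
Let $m$ be even. For $i=1$, the sum over $k$ of the cokernels of \eqref{std-B} is
$\cE(\F)$. For $m\ge4$ only $k=1,2$ contribute. For $m=2$ and $k\ge2$ we have
$H_1(S^k\cB\otimes\F)=\bigoplus_\pm H_1(S^k\cB_\pm\otimes\F)$.
\end{prop}

\begin{proof}
We may replace $\cB$ by $L\otimes N$. The resolution
$0\to M(m+1)\to M(-1)\to\cH\to0$ gives
\begin{equation}\label{tor}
   H_1(\cH\otimes A)=\ker(Q^s|A)\sh{m+1}
\end{equation}
for every module $A$. We divide the proof into four steps.

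\emph{Step 1: $k=1$.} The cokernel is $N$ tensored with the kernel of
$H_1(\cH\otimes\F)\to H_1(\bP\otimes\F)$. We show that this map is zero. Then
\eqref{tor} gives the first summand of $\cE(\F)$.

Let $\cH_0$ be the cokernel of the classical embedding $Q^{m/2}:M(m)\to M(0)$. It
maps onto $\C$. Let $\bE$ be an irreducible finite-dimensional module of
$\so(m+2,\C)$. By (K1), the module $\pr_\bE(\cH_0\otimes\bE)$ is resolved by the
generalized Verma modules generated by $H_m(\bE)$ and $H_0(\bE)$. So its $H_1$ is
contained in $H_m(\bE)$, which has no constituent in common with $H_1(\bE)$.
Hence $H_1(\cH_0\otimes\bE)\to H_1(\bE)$ is zero. By additivity this also holds
for $\bE=\bP\otimes\F$. The same resolution shows that
$\cH=\pr_\bP(\cH_0\otimes\bP)$. So $\cH\otimes\F\to\bP\otimes\F$ factors through
$\cH_0\otimes\bP\otimes\F$, and the claim follows.

\emph{Step 2: $k=2$ and $m\ge4$.} The cone of $\bP^{\otimes2}[-2]\to L^{\otimes2}$ is
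\[
   C=[\cH\otimes\cH\to(\cH\otimes\bP)\oplus(\bP\otimes\cH)].
\]
In this step local cohomology refers to $\gu$. The terms of $C$ have free
resolutions of length one. So $R^jC=0$ for $j<m-1$, and $\bA=R^{m-1}C$ is a
submodule of $R^{m-1}(\cH\otimes\cH)$.

We claim that $\bA$ is a sum of finite-dimensional modules. We have
\[
   \cH\otimes\cH=\C[\xi,\zeta]/\big(Q(\xi)^s,Q(\zeta-\xi)^s\big),
\]
where $\gu$ acts through $\zeta$. For $\zeta\ne0$ the two quadrics in $\xi$ are
distinct and irreducible. So the relations form a regular sequence on the fibre,
and $\cH\otimes\cH$ is flat over $S(\gu)$ away from the origin. This module is the
direct sum of its generalized eigenspaces for the centre of $U(\so(m+2,\C))$.
Each of them is finitely generated over $S(\gu)$, since an infinitesimal
character allows only finitely many types in $H_0$. So each is locally free away
from the origin, and local duality proves the claim.

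In the exact sequence
\[
   H^{m-3}(\bP^{\otimes2}\otimes\F)\to H^{m-1}(L^{\otimes2}\otimes\F)
   \to(\bA\otimes\F)^{\gu}\to H^{m-2}(\bP^{\otimes2}\otimes\F)
\]
the last map vanishes by (K1). So for $L^{\otimes2}$ the cokernel on $H_1$ is
$\Lambda^m\gu\otimes(\bA\otimes\F)^{\gu}$.

It remains to identify $\bA$. The space $\Lambda^m\gu\otimes\bA^{\gu}$ is the
common kernel of the maps from $H_1(\cH\otimes\cH)$ to $H_1(\cH\otimes\bP)$ and
$H_1(\bP\otimes\cH)$. By \eqref{tor}, $H_1(\cH\otimes\cH)=\cH\sh{m+1}$, and the
first map has kernel $L\sh{m+1}$. Let $b_1,b_2$ be the Koszul generators for the
two relations above. The classes in $H_1(\cH\otimes\cH)$ are represented at
$\zeta=0$ by $(b_1-b_2)P(\xi)$. The flip of the two factors interchanges $b_1$ and
$b_2$ and sends $\xi$ to $-\xi$. So it acts by $-(-1)^{\deg P}$. In particular
the second map has the same kernel as the first.

Now $L$ is spanned by the elements $Q^jY$ with $Y$ harmonic of degree $l$, $j<s$
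and $j+l\ge2$. Hence $\bA$ is the sum of the corresponding modules $\bY_{2j+l,l}$,
twisted by the determinant of $O(m)$, and the flip acts on them by $(-1)^{l+1}$.
Tensoring with $N^{\otimes2}$ and taking invariants of the flip gives the second
summand in (c).

\emph{Step 3: $k\ge3$ and $m\ge4$.} The cone of $\bP^{\otimes k}[-k]\to L^{\otimes k}$
has the term $\cH^{\otimes k}$ in degree $0$. Its terms of positive degree contain
a factor $\cH$, so they do not contribute to $H^j$ for $j<m$. The polynomials
$Q(\xi)$, $Q(\eta)$, $Q(\xi+\eta)$ form a regular sequence, since the pairs
spanning a totally isotropic subspace form a variety of dimension $2m-3$. The
Koszul complex of their $s$-th powers computes $H_i(\cH^{\otimes3})$, which
therefore vanishes for $i\ge1$. By Lemma \ref{tensor} the same holds for
$\cH^{\otimes k}$. So the cokernel is zero.

\emph{Step 4: $k\ge2$ and $m=2$.} The source of \eqref{std-B} is zero. Write
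$\so(4,\C)=\mathfrak{sl}_2^+\oplus\mathfrak{sl}_2^-$ with
$U_\pm\in\mathfrak{sl}_2^\pm$. We have $L\otimes N=\cB_+\oplus\cB_-$, where $\cB_+$
is spanned by the $z^a\bar z^b\otimes N$ with $a\ge2$ and $b\le1$. Thus $\cB_\pm$
is the outer tensor product of a $\C[U_\pm]$-free module of $\mathfrak{sl}_2^\pm$
and a finite-dimensional module of $\mathfrak{sl}_2^\mp$. So $\cB_+\otimes\cB_-$
is free over $S(\gu)$, and the mixed terms of $S^k(\cB_+\oplus\cB_-)$ have no
higher homology. Since $A_\pm$ is free over $\C[U_\pm]$, we have
\begin{equation}\label{ruled}
   H_1(A_\pm)=\C U_\mp\otimes(A_\pm/U_\pm A_\pm)^{U_\mp}.
\end{equation}
This is the second summand in (d).
\end{proof}

\subsection{Symmetric powers}\label{powers}

We now combine the previous results. Note that $c_2$ is closed already as a
cochain with values in $\cM_+$.

\begin{prop}\label{homology}
Let $\cG=S(\cC)\otimes\Gamma$ and $i\ge1$. If $(V,\alpha)$ is not exceptional,
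then $H_i(\cG)=0$. If it is exceptional, then $c_1$, $c_2$ and Proposition
\ref{models}{\rm(2)} give an injection
\begin{equation}\label{standard}
   \bigoplus_{r\ge0}\big(H_{i+r+e}(\bS^r\otimes\F)\oplus
   H_{i+r+e+1}(\bS^r\otimes\F)\big)\to H_i(\cG).
\end{equation}
It is onto unless $i=1$ and $e=0$. In that case the cokernel is
\begin{itemize}
\item zero in case {\rm(a)};
\item $N\sh m\otimes(\g\otimes\F)^{\gu}$ in case {\rm(b)}, represented in
$H_1(\cG_1)$ by cup products with $c_3$;
\item $\cE(\F)$ in cases {\rm(c)} and {\rm(d)}, represented by the classes of
Proposition \ref{even}.
\end{itemize}
\end{prop}

\begin{proof}
The first claim follows from Proposition \ref{models}(1) and Lemma \ref{tensor}.

Let $n$ be even. Over $\gu$, the cochain $c_3$ is closed with values in $\cC$.
Indeed, $\delta c_3(Z)=\kappa(\omega_0Z)$. The restriction of $\omega_0$ to $\gu$
is zero if $m<n-1$, and is divisible by $x_n$ if $m=n-1$. In both cases
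$(\omega_0Z)^\perp=0$. By \eqref{BCW} and Proposition \ref{models}(3), we obtain an
$m$-equivalence
\[
   \cB\oplus\g[-2]\oplus(\g\otimes\det)[2-n]\to\cC .
\]
For odd $n$ the same holds without the last summand. By Lemma \ref{tensor}, we may
thus replace $\cG$ by the sum of the objects
\[
   S^b\cB\otimes S^a(\g[-2])\otimes S^c\big((\g\otimes\det)[2-n]\big)
   \otimes\F[-e-\varepsilon],\qquad\varepsilon=0,1 .
\]
By Lemmas \ref{modelB} and \ref{tensor}, we may further replace $S^b\cB$ by
$\Lambda^b\gq[-b]$, unless $m$ is even and $a=c=e=\varepsilon=0$. That remaining
case is Proposition \ref{even}. The terms with $c=0$ give \eqref{standard}. A term
with $c\ge1$ is shifted by at least $n-2$. It therefore contributes only if
$m=n-1$, $i=c=1$ and $a=b=e=\varepsilon=0$. Its contribution is
$H_m(\g\otimes\det\otimes\F)=N\sh m\otimes(\g\otimes\F)^{\gu}$.
\end{proof}

\section{Symmetry breaking operators along submanifolds}\label{curved}

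In this section, we pass from the modules $\cG_k$ to $\cJ$ and prove the theorems.

\subsection{The connecting homomorphisms}\label{connecting}

Proposition \ref{reduction} yields exact sequences
\begin{equation}\label{les}
   H_1(\cJ_k)\to H_1(\cG_k)\xrightarrow{\ \partial_k\ }H_0(\cJ_{k-1})
   \to H_0(\cJ_k)\to H_0(\cG_k)\to0 .
\end{equation}

\begin{prop}\label{boundary}
All maps $\partial_k$ vanish, except possibly $\partial_1$ in case {\rm(b)} for
exceptional $(V,\alpha)$ with $e=0$. In that case
\[
   \operatorname{im}\partial_1=\big\{[x_n|x|^{n-2}u]:u\in(\g\F)^{\gu}\big\}
   \simeq N\sh m\otimes(\g\F)^{\gu}.
\]
\end{prop}

\begin{proof}
We go through the classes in Proposition \ref{homology}.

\emph{Step 1: the image of \eqref{standard}.} In $\cC$, the cocycle $c_1$ agrees
with the $\cM$-valued cocycle $Z\mapsto\kappa(\varphi Z)$. The quotient
$\cM/\cM_+$ is a trivial $\gu$-module of degree $0$. So the class of this cocycle
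in $H^1(\gu,\operatorname{Hom}(\gq,\cM/\cM_+))$ is a linear map on the degree $0$
part of $H_1(\gq)$. That part is the kernel of $\gu\otimes\gq_{-1}\to\gq_0$, which
is zero. Hence the morphism $c_1$ factors through $\cM_+$, as does $c_2$. So the
classes in the image of \eqref{standard} come from the groups
$H_1(S^k\cM_+\otimes\Gamma)$. By Lemma \ref{test}(1) they lift to $H_1(\cJ_k)$, and
$\partial_k$ kills them.

\emph{Step 2: cases {\rm(c)} and {\rm(d)}.} Classes from $H_1(S^k\cB\otimes\F)$ with
$k\le2$ lift by Lemma \ref{test}(2). This settles (c).

Let $m=2$. Let $E_-$ be the element of $\mathfrak{sl}_2^-$ in the span of $E$ and
$\so(2)$ with $[E_-,U_-]=U_-$. The modules $S^j\cB_+\otimes\F$ are sums of
finite-dimensional $\mathfrak{sl}_2^-$-modules. So the eigenvalues of $E_-$ on
their $H_0$, and hence on $H_0(\cJ^+_{k-1})$, are at most $0$. By \eqref{ruled},
its eigenvalues on $H_1(S^k\cB_+\otimes\F)$ are at least $1$ for $k\ge2$. So the
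connecting map of $\cJ^+$ vanishes on these classes. They lift to $H_1(\cJ^+_k)$,
and then to $H_1(\cJ_k)$ by Lemma \ref{test}(3). The same applies to $\cB_-$.

\emph{Step 3: case {\rm(b)}.} Let $\sum Z_j\otimes u_j\in(\g\otimes\F)^{\gu}$. Since
$n\ge4$, the cochain $c_3$ takes values in $\cM_+$. The corresponding cocycle with
values in $\cG_1$ therefore has the lift
\[
   \sum\Phi\big((\omega_1\odot Z_j)\otimes u_j\big)\in C^{m-1}(\gu,\cJ_1).
\]
The fields $\omega_0Z_j$ vanish on $\R^m$, and they vanish to order at least $3$ at
the origin. So they lie in $\gv$. By Lemma \ref{test}(1) and \eqref{lie}, the
coboundary of the lift is
\[
   \sum\Phi\big(\kappa(\omega_0Z_j)\otimes u_j\big)
   =-\omega_0\sum\cL_{Z_j}u_j-\sum\rho(d\omega_0\otimes Z_j)u_j .
\]
The map $\Omega^1\otimes\g\otimes\F\to\Gamma$,
$\eta\otimes Z\otimes u\mapsto\rho(\eta\otimes Z)u$, is pointwise and
$CO(n)$-equivariant. Hence it is $\g$-equivariant. As $d\omega_0=\delta\omega_1$,
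the last sum is the coboundary of $\sum\rho(\omega_1\otimes Z_j)u_j$. So, up to a
non-zero factor, $\partial_1$ sends our class to
$[x_n|x|^{n-2}\sum\cL_{Z_j}u_j]$. The surjection $\g\otimes\F\to\g\F$ splits, so it
is onto on $\gu$-invariants. Proposition \ref{models}(4) completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{T1}--\ref{T4}}\label{proofs}

By Proposition \ref{reduction}, the dimension of $\cD_{\alpha,\beta}(V,W)$ is
$[H_0(\cJ):W]_\beta$. By \eqref{les} and Proposition \ref{boundary},
\[
   \ch H_0(\cJ)=\ch H_0(\cG)-\ch\operatorname{im}\partial_1 .
\]
The Euler characteristic of the Koszul complex gives
\begin{equation}\label{euler}
   \ch H_0(\cG)=\sum_{i\ge0}(-1)^i\ch(\Lambda^i\gu\otimes\cG)
   +\sum_{i\ge1}(-1)^{i-1}\ch H_i(\cG).
\end{equation}
As a graded $K$-module, $\Gamma=V\sh\alpha\otimes S(N\sh1)\otimes S(\gu)$. So the
first sum contributes $a_\ell$.

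\begin{proof}[Proof of Theorem \ref{T1}]
If $(V,\alpha)$ is not exceptional, the second sum in \eqref{euler} and
$\partial_1$ vanish. So the dimension is $a_\ell$.

The natural operators with $D(t^2g)=t^{-\ell}D(g)$ for constant $t>0$ form a
finite-dimensional space $\cD$ which does not depend on $\alpha$. On it,
\eqref{cov} is equivalent to its linearization in $\sigma$. This is a system of
linear equations whose coefficients are affine in $\alpha$. Its solutions in
$\cD\otimes\C[\alpha]$ form a submodule with torsion-free quotient, hence a free
direct summand. Its rank is the generic dimension $a_\ell$. A basis of a direct
summand stays linearly independent at every value of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Insert Proposition \ref{homology} into \eqref{euler}. For each $r$, the alternating
sum of the terms of \eqref{standard} telescopes to $H_{e+r+1}(\bS^r\otimes\F)$. If
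$e=0$, we add the cokernel of \eqref{standard} for $i=1$ and subtract
$\operatorname{im}\partial_1$. In all four cases the result is $\cE(\F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
A flat operator of curvature degree $k$ is a graded $K$-map
$H_0(\cG_k)\to W\sh\beta$. Pull it back to $H_0(\cJ_k)$. For $k\ge1$ the map
$H_0(\cJ_k)\to H_0(\cJ)$ is injective by Proposition \ref{boundary}. Since $K$ is
compact, our map extends to $H_0(\cJ)$. For $k=0$ it extends if and only if it
vanishes on $\operatorname{im}\partial_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Replace $\Gamma$ by the constants $\C\subset\Omega^0$. Section \ref{jets} and
Propositions \ref{homology} and \ref{boundary} then apply with $e=0$ and $\F=\C$,
except that the summand $\F[-1]$ is absent. Since $\g\F=0$, all $\partial_k$
vanish. Now use \eqref{euler}.
\end{proof}

\subsection{Examples}\label{examples}

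Let $m=n-1$. We denote $O(m)$-modules by Young diagrams, and the sign character
$N$ by $\nu$. The parts of $\cC$ of degrees $1$ and $2$ are $(2)\nu$ and, for
$m\ge4$,
\[
   (2,2)+(2)+\big((2,1)+(3)+(1)\big)\nu .
\]
For $p$-forms we have $V=\Lambda^p\C^m+\Lambda^{p-1}\C^m\,\nu$. Let $\iota^*$ be
the pull-back to $M$.

\begin{example}\label{ex-flat}
In each order, the summand $S^0\cC$ of Theorem \ref{T1} contributes one family with
values in $p$-forms and one with values in $(p-1)$-forms. These match the first
and second types of \cite{FJS}. The term $r=0$ of Theorem \ref{T2} is
$\Lambda^{p+1}\C^m\sh{p+1}$ for $\alpha=p$ and $\Lambda^{p-2}\C^m\,\nu\sh{n-p+1}$
for $\alpha=n-p$. This gives the operator $d\iota^*$ and its Hodge conjugate. For
$p=0$ and $\alpha=-j$, the group $H_1(\F)$ contains $\C^m\sh1$ once. This gives the
third type operator of order $j+1$. The case $p=n$ gives the fourth type.
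\end{example}

\begin{example}
Let $2\le p\le m-2$, and consider operators from $p$-forms to $p$-forms at a
non-exceptional weight. For $W=\Lambda^p\C^m\,\nu$ we find $a_1=2$. The two
operators are the first-order curved family of \cite{FJS} and the action of the
trace-free second fundamental form on $\iota^*u$. The part of degree $2$ of
$S(N\sh1)\otimes S(\cC)$ is
\[
   2\,(0)+3\,(2)+2\,(2,2)+(4)+\big((2,1)+(3)+(1)\big)\nu .
\]
For $W=\Lambda^p\C^m$ this gives $a_2=2+3+2+1+1=9$. So there are nine independent
covariant operators of order two. On the flat model they reduce to multiples of a
single one.
\end{example}

\begin{example}
Let $n=5$ and $\beta=4$, and let $W$ be trivial. Then $[S(\cC):W]_4=13$ and
$[\gu\otimes S(\cC):W]_4=4$. All other terms in Theorem \ref{T4} vanish. So a
hypersurface $M^4\subset X^5$ has exactly nine independent scalar conformal
invariants of weight $4$ which do not depend on orientations. This agrees with the
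number of the invariants $\mathcal I_1,\dots,\mathcal I_7,\mathcal J_1,\mathcal J_3$
exhibited in \cite{J2}.
\end{example}

\end{document}
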